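\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\hit}{t_{\mathrm{hit}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\ave}{t_{\mathrm{ave}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}

\title{Short proofs of Hermon's inequalities for mixing times\\ and branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon proved that the uniform mixing time of a finite reversible Markov chain is at most $\rel\log(e\hit/\rel)$. He also identified this bound and its second-order analogue, up to constants, with hitting times and (for transitive chains) intersection times of a branching random walk. We give short, self-contained proofs of all four of his main theorems. The mixing bounds, with their exact constants, follow from $e^\lambda\ge e\lambda$. Both upper bounds for the branching walk follow from one covariance computation, which uses no mixing estimate. The results for the branching walk come out stronger than the originals.
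\end{abstract}

\section{Introduction}

Let $P$ be an irreducible transition matrix on a set $V$ of $n\ge2$ states, reversible with respect to the distribution $\pi$. Let $(X_t)$ be the continuous-time chain with generator $-\Delta$, where $\Delta=I-P$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_n$ be the eigenvalues of $\Delta$, with real eigenfunctions $f_1=1,f_2,\dots,f_n$ that are orthonormal for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\pi)$. Put $\rel=1/\lambda_2$ and
\[
p_t(x,y)=\frac{\P_x(X_t=y)}{\pi(y)}=\sum_{i\ge1}e^{-\lambda_it}f_i(x)f_i(y),
\qquad g_x(t)=p_t(x,x)-1 .
\]
The uniform, $L^2$ and average $L^2$ mixing times are
\begin{gather*}
\mix^{(\infty)}(\eps)=\inf\{t:\max_{x,y}|p_t(x,y)-1|\le\eps\},\\
\mix^{(2),x}(\eps)=\inf\{t:g_x(2t)\le\eps^2\},\qquad
\ave(\eps)=\inf\Big\{t:\sum_x\pi(x)g_x(2t)\le\eps^2\Big\}.
\end{gather*}
We omit $\eps$ when it equals $1/2$. Let $T_x$ be the hitting time of $x$, and put $h_x=\E_\pi T_x$, $\hit=\max_{x,y}\E_yT_x$ and $t_\odot=\sum_x\pi(x)h_x$. For integers $\ell\ge1$ put
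\[
\sigma_{x,\ell}=\int_0^\infty\frac{s^{\ell-1}g_x(s)}{(\ell-1)!}\,ds=\sum_{i\ge2}\frac{f_i(x)^2}{\lambda_i^\ell},
\qquad
Q_\ell=\sum_x\pi(x)\sigma_{x,\ell}=\sum_{i\ge2}\frac1{\lambda_i^{\ell}} .
\]
The symbols $\lesssim$ and $\asymp$ hide universal constants.

\subsection{Known results}

The classical bounds are $\mix^{(\infty)}\lesssim\hit$ and $\mix^{(\infty)}\lesssim\rel\log(1/\min_x\pi(x))$; see \cite{LPW}. Hermon's main theorem improves both.

\begin{theorem}[{Hermon \cite[Theorems 1 and 2]{H}}]\label{thm:mix}
For all $\ell\ge1$, $\eps>0$ and $x\in V$,
\begin{align*}
\mix^{(\infty)}(\eps)&\le\rel\max\big\{\ell,\ \log\big(\eps^{-1}\max_y\sigma_{y,\ell}/\rel^\ell\big)\big\},\\
\mix^{(2),x}(\eps)&\le\tfrac12\rel\max\big\{\ell,\ \log\big(\eps^{-2}\sigma_{x,\ell}/\rel^\ell\big)\big\},\\
\ave(\eps)&\le\tfrac12\rel\max\big\{\ell,\ \log\big(\eps^{-2}Q_\ell/\rel^\ell\big)\big\}.
\end{align*}
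For $\ell=1$ we have $\sigma_{x,1}=h_x$ and $Q_1=t_\odot$. In particular,
\begin{equation}\label{eq:headline}
\mix^{(\infty)}\le\rel\log\frac{e\hit}{\rel}\le2\rel\log\Big(1+\frac{\hit}{\rel}\Big),
\qquad
\ave\le\frac{\rel}2\log\frac{4t_\odot}{\rel}.
\end{equation}
\end{theorem}

Together with Oliveira's work \cite{O}, this settled Open Problem 14.12 of Aldous and Fill \cite{AF} on coalescing random walks.

Hermon's other two theorems concern the following \emph{branching random walk} (BRW). It starts with one particle, whose position has law $\pi$. Particles move independently according to the chain, and each splits in two at rate $\lambda_2$. Let $\cT_x$ be the first time a particle visits $x$. Let $\cI$ be the first time by which two independent BRWs have visited a common state. Write $Q=Q_2$ and $\rho_x=\int_0^{4\rel}s\,g_x(s)\,ds$, and let $\rho_{\min},\rho_{\max}$ be the extreme values of $\rho_x$. Let $\mix^{\mathrm{TV}}$ be the total variation mixing time. As usual, $P$ is \emph{transitive} if the permutations of $V$ that preserve $P$ act transitively.

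\begin{theorem}[{Hermon \cite[Theorems 3 and 4]{H}}]\label{thm:old}
There are universal constants $C_0,C_1$ such that the following hold.
\begin{itemize}
\item[(a)] $\mix^{(\infty)}\lesssim\rel\log(1+\hit/\rel)\asymp\max_x\E\cT_x$.
\item[(b)] $\rel\log(h_x/\rel)\mathbf 1_{\{h_x\ge C_0\rel\}}\lesssim\E\cT_x\lesssim\mix^{\mathrm{TV}}+\rel\log(1+h_x/\rel)$ for all $x$.
\item[(c)] $\rel\log(1+\sqrt{\rho_{\min}}/\rel)\mathbf 1_{\{\rho_{\min}\ge C_1\rel^2\}}\lesssim\E\cI\lesssim\rel\log(1+\sqrt{\rho_{\max}}/\rel)$.
\item[(d)] If $P$ is transitive, then\footnote{In \cite{H} the first inequality is printed without the leading factor $2$. That factor is needed: for $P\equiv1/n$ we have $\rel=1$, $Q=n-1$ and $\mix^{(\infty)}=\log(2Q)$.}
\[
\mix^{(\infty)}\le2\rel\max\{1,\tfrac12\log(4Q/\rel^2)\}\asymp\rel\log(1+\sqrt Q/\rel)\asymp\E\cI .
\]
\end{itemize}
\end{theorem}

We know of no proofs of these theorems other than those in \cite{H}.

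\subsection{What is new}

\paragraph{Mixing times.}
In \cite{H}, Theorem~\ref{thm:mix} is proved by solving a constrained optimization problem over weights and eigenvalues. A maximizer is shown to exist and is reduced to five possible forms, and four of these are excluded by an exchange argument. The scalar comparison behind that exchange is equivalent to \eqref{eq:scalar} below, and the credit for it is Hermon's. Our observation is that it follows at once from $e^\lambda\ge e\lambda$ and can be summed directly, so that no optimization problem is needed.

\paragraph{Branching random walk.}
Here our method differs from that of \cite{H}, and it proves more. Put $\sigma_{\min}=\min_x\sigma_{x,2}$.

\begin{theorem}\label{thm:new}
For every $x\in V$,
\begin{equation}\label{eq:newhit}
\tfrac14\,\rel\log(1+h_x/\rel)\le\E\cT_x\le4\,\rel\log(1+h_x/\rel).
\end{equation}
Moreover,
\begin{equation}\label{eq:newup}
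\E\cI\le6\,\rel\log(1+Q/\rel^2).
\end{equation}
For each $\delta>0$ there is $c_\delta>0$, depending only on $\delta$, such that
\begin{equation}\label{eq:newlow}
\E\cI\ge c_\delta\,\rel\log(1+\sigma_{\min}/\rel^2)\qquad\text{whenever }\sigma_{\min}\ge\delta\rel^2 .
\end{equation}
\end{theorem}

Thus both the indicator and the term $\mix^{\mathrm{TV}}$ disappear from (b). In (c), the maximum $\rho_{\max}$ is replaced by the average $Q$, and any positive threshold is allowed.

The upper bounds in \cite{H} use estimates on the population size, a burn-in period controlled by the separation time, the extraction of independent stationary particles, and a restart argument. They also use complete monotonicity for hitting times, and a separate second moment computation for intersections. Lemma~\ref{lem:cov} replaces all of this.

The lower bounds in \cite{H} are split into several regimes, one of which relies on the intersection theorem of Peres, Sauerwald, Sousi and Stauffer \cite{PSSS}. Ours need neither the case distinction nor that theorem. We also avoid restarting two paths from a point where they intersect. That step is delicate, because choosing such a point biases the continuations \cite[Section 2]{LPS}.

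Beyond basic facts about finite chains, the only result we quote is Doob's $L^2$ inequality. The classical ideas we borrow are credited where they appear.

\paragraph{Normalization.}
Replacing $\Delta$ by $\rel\Delta$ divides all times by $\rel$, divides $\sigma_{x,\ell}$ and $Q_\ell$ by $\rel^\ell$, and divides $\rho_x$ by $\rel^2$. All the statements are invariant under this change, and our proofs do not use the size of the jump rates. So \textbf{from now on $\rel=1$}. Then $\lambda_i\ge1$ for $i\ge2$, we have $Q_\ell\ge1$, and particles split at rate $1$.

\section{Proof of Theorem \ref{thm:mix}}

Let $t\ge\ell$ and $\lambda\ge1$. Since $e^\lambda\ge e\lambda$,
\begin{equation}\label{eq:scalar}
e^{-\lambda t}\le(e\lambda)^{-t}\le e^{-t}\lambda^{-\ell}.
\end{equation}
Take $\lambda=\lambda_i$, multiply by $f_i(x)^2$ and sum over $i\ge2$:
\[
\boxed{\,g_x(t)\le e^{-t}\sigma_{x,\ell}\quad\text{for all }t\ge\ell.\,}
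\]
This gives the bound on $\mix^{(2),x}(\eps)$. Averaging over $x$ gives the bound on $\ave(\eps)$. Maximizing over $x$ gives the bound on $\mix^{(\infty)}(\eps)$, because $|p_t(x,y)-1|\le\sqrt{g_x(t)g_y(t)}$ by Cauchy--Schwarz.

The identity $\sigma_{x,1}=h_x$ is classical \cite{AF,LPW}, and we recall its proof. We have
\begin{equation}\label{eq:hitformula}
\E_yT_x=\sum_{i\ge2}\frac{f_i(x)\,(f_i(x)-f_i(y))}{\lambda_i},
\end{equation}
because both sides, as functions $u$ of $y$, satisfy $u(x)=0$ and $\Delta u=1$ off $x$, and this system has a unique solution. Averaging over $y$ gives $h_x=\sigma_{x,1}$. Hence $1\le Q_1=t_\odot\le\max_xh_x\le\hit$, and \eqref{eq:headline} follows from the case $\ell=1$, $\eps=1/2$. \qed

\section{Both upper bounds in Theorem \ref{thm:new}}

Write $\cB$ for the whole BRW, including its genealogy. A \emph{random line} starts with the initial particle and, at each split, follows one of the two offspring, chosen by a fair coin. Its trajectory $X$ is a stationary copy of the chain. The number $B_t$ of splits along the line by time $t$ is a rate $1$ Poisson process, independent of $X$. Random lines are a standard tool for first and second moments on trees; see \cite{LyP}.

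Fix $t\ge0$. Let $\xi$ be the position of a random line at time $t+U$, where $U$ is independent and uniform on $[0,1]$. Define
\[
W(y)=\frac{\P(\xi=y\mid\cB)}{\pi(y)} .
\]
Then $\E W(y)=1$, and $W(y)=0$ unless the BRW has visited $y$ by time $t+1$.

\begin{lemma}\label{lem:cov}
We have $\E[W(y)W(z)]=1+\sum_{i\ge2}a_if_i(y)f_i(z)$, where $0\le a_i\le3e^{-t/2}/\lambda_i$.
\end{lemma}

\begin{proof}
Take two samples $\xi,\xi'$ from the same BRW, using independent coins and independent times $t+U$ and $t+U'$. Then
\[
\E[W(y)W(z)]=\frac{\P(\xi=y,\ \xi'=z)}{\pi(y)\pi(z)} .
\]
At each common split the two lines separate with probability $1/2$. So they separate at an exponential time $S$ of rate $1/2$.

Condition on $S,U,U'$. The two samples share a stationary trajectory until time $R=\min\{S,t+U,t+U'\}$, and then run independently for times $t+U-R$ and $t+U'-R$. By reversibility, $(\xi,\xi')$ has conditional law $\pi(y)\pi(z)p_D(y,z)$, where
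\[
D=2t+U+U'-2R\ge|U-U'|+2(t-S)_+ .
\]
The formula therefore holds with $a_i=\E e^{-\lambda_iD}$. For $i\ge2$ we have $\lambda_i\ge1$, and $|U-U'|$ has density at most $2$. Hence
\[
a_i\le\E e^{-\lambda_i|U-U'|}\;\E e^{-2(t-S)_+}
\le\frac2{\lambda_i}\Big(e^{-t/2}+\int_0^t\tfrac12e^{-s/2}e^{-2(t-s)}\,ds\Big)
\le\frac{8e^{-t/2}}{3\lambda_i}.\qedhere
\]
\end{proof}

If $\E Z=1$ and $\E Z^2\le1+v$, then $\P(Z=0)\le v/(1+v)$ by Cauchy--Schwarz. We apply this twice.
\begin{itemize}
\item $Z=W(x)$ vanishes on $\{\cT_x>t+1\}$, and $\E Z^2\le1+3e^{-t/2}h_x$.
\item Let $W'$ come from a second, independent BRW. Then $Z=\langle W,W'\rangle$ vanishes on $\{\cI>t+1\}$, and by orthonormality
\[
\E Z^2=\sum_{y,z}\pi(y)\pi(z)\big(\E[W(y)W(z)]\big)^2=1+\sum_{i\ge2}a_i^2\le1+9e^{-t}Q .
\]
\end{itemize}
Integrating the resulting tail bounds over $t\ge0$ gives
\[
\E\cT_x\le1+2\log(1+3h_x),\qquad\E\cI\le1+\log(1+9Q).
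\]
The second bound implies \eqref{eq:newup}, since $Q\ge1$ and $1+\log9\le5\log2$. For the upper bound in \eqref{eq:newhit}, put $L=\log(1+h_x)$. If $L\ge2$, the first bound is at most $4+2L\le4L$. If $L\le2$, following a single line gives $\E\cT_x\le h_x=e^L-1\le4L$. \qed

\section{The lower bound for hitting times}

Define the Green function
\[
G(y,z)=\int_0^\infty e^{-s}p_s(y,z)\,ds=\sum_{i\ge1}\frac{f_i(y)f_i(z)}{1+\lambda_i}.
\]
The strong Markov property at the hitting time $T_A$ of a set $A$ gives
\begin{equation}\label{eq:markov}
G(y,z)=\E_y\big[e^{-T_A}G(X_{T_A},z)\big]\qquad(y\in V,\ z\in A).
\end{equation}
Take $A=\{x\}$ and average over $y$ to get $\E_\pi e^{-T_x}=1/G(x,x)$. Also $G(x,x)\ge1+h_x/2$, since $1+\lambda_i\le2\lambda_i$ for $i\ge2$.

Given $\cB$, consider the first particle to reach $x$, and let $k$ be the number of splits in its ancestry. A random line passes through this particle with probability $2^{-k}$. In that case its trajectory has $T_x=\cT_x$, and $B_{T_x}=k$. Since $B$ is independent of $X$ and $\E\,2^{B_t}=e^t$,
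\[
\E e^{-2\cT_x}\le\E\big[2^{B_{T_x}}e^{-2T_x}\big]=\E_\pi e^{-T_x}\le\frac1{1+h_x/2}.
\]
By Jensen's inequality, $\E\cT_x\ge\frac12\log(1+h_x/2)\ge\frac14\log(1+h_x)$. This completes the proof of \eqref{eq:newhit}. \qed

\section{The lower bound for intersection times}

We construct a function on $V\times V$ that is large on the diagonal, and bound its maximum along two independent trajectories. Choose a probability measure $\nu$ on $V$ minimizing $\sum_{z,w}\nu(z)\nu(w)G(z,w)^2$, and call the minimum $\kappa$. Put
\[
F(x,y)=\sum_z\nu(z)G(x,z)G(y,z)\ \ge0 .
\]
Energies of this kind are the classical tool for intersections \cite{FS}. The next lemma is Frostman's variational argument combined with a maximum principle for the squared Green function. A general form of that principle is in \cite{DMS}.

\begin{lemma}\label{lem:diag}
We have $F(x,x)=\kappa$ for every $x$, and $\kappa\ge1+\sigma_{\min}/4$.
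\end{lemma}

\begin{proof}
Let $u(x)=F(x,x)$. Perturbing $\nu$ to $(1-\eta)\nu+\eta\delta_x$ and differentiating at $\eta=0$ shows that $u(x)\ge\kappa$ for every $x$. Since $\sum_x\nu(x)u(x)=\kappa$, we have $u=\kappa$ on the support $A$ of $\nu$.

By \eqref{eq:markov} and Jensen's inequality, $G(x,z)^2\le\E_x[G(X_{T_A},z)^2]$ for $z\in A$. Summing against $\nu$ gives $u(x)\le\E_xu(X_{T_A})=\kappa$. So $u\equiv\kappa$, and
\[
\kappa=\sum_x\pi(x)u(x)=\sum_z\nu(z)\sum_{i\ge1}\frac{f_i(z)^2}{(1+\lambda_i)^2}\ge1+\frac{\sigma_{\min}}4 .\qedhere
\]
\end{proof}

Write $\langle f,g\rangle_*=\langle f,(I+\Delta)g\rangle$, and let $\|\cdot\|_*$ be the corresponding norm. The next lemma is a standard consequence of the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{lem:max}
If $X$ is stationary, then $\E\max_{s\le t}f(X_s)^2\le(1+13t)\|f\|_*^2$ for every $f:V\to\mathbb R$.
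\end{lemma}

\begin{proof}
The martingale $M_s=f(X_s)-f(X_0)+\int_0^s\Delta f(X_r)\,dr$ satisfies $\E M_t^2=2t\langle f,\Delta f\rangle$. Let $\widetilde M$ be the same martingale for the reversed path $(X_{t-s})_{s\le t}$, made right-continuous. By reversibility it has the same law as $M$ on $[0,t]$. Away from the jump times,
\[
f(X_s)=f(X_0)+\tfrac12\big(M_s+\widetilde M_{t-s}-\widetilde M_t\big).
\]
By Doob's inequality, the $L^2$ norm of $\max_{s\le t}|f(X_s)|$ is at most
$\sqrt{\langle f,f\rangle}+\frac52\sqrt{2t\langle f,\Delta f\rangle}$. By Cauchy--Schwarz, the square of this is at most $(1+\frac{25}2t)\|f\|_*^2$.
\end{proof}

\begin{lemma}\label{lem:inter}
Let $X,Y$ be independent stationary copies of the chain, and let $J_t$ be the event that $X_s=Y_r$ for some $s,r\le t$. Then $\P(J_t)\le(1+13t)^2/\kappa$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:max} in each variable in turn, as in Cairoli's inequality for two-parameter martingales. We can write $\langle f,g\rangle_*=\sum_\alpha\alpha(f)\alpha(g)$, where $\alpha$ runs over the linear functionals
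\[
f\mapsto\sqrt{\pi(x)}\,f(x)\quad(x\in V),\qquad
f\mapsto\sqrt{\tfrac12\pi(x)|\Delta(x,y)|}\,\big(f(x)-f(y)\big)\quad(x\ne y).
\]
Let $G_z=G(\cdot,z)$. The eigenfunction expansion gives $\langle G_z,G_w\rangle_*=G(z,w)$. Put
\[
m(x)=\max_{r\le t}F(x,Y_r),\qquad
F_\alpha(y)=\alpha\big(F(\cdot,y)\big)=\sum_z\nu(z)\alpha(G_z)G_z(y).
\]
Since $|\max_rb_r-\max_rb'_r|\le\max_r|b_r-b'_r|$, we have $|\alpha(m)|\le\max_{r\le t}|F_\alpha(Y_r)|$ for every $\alpha$. On $J_t$ we have $\max_{s\le t}m(X_s)\ge\kappa$, by Lemma~\ref{lem:diag}. Let $C=1+13t$, and apply Lemma~\ref{lem:max} first to $X$ given $Y$, and then to $Y$:
\begin{align*}
\kappa^2\,\P(J_t)&\le\E\max_{s\le t}m(X_s)^2\le C\,\E\|m\|_*^2\le C\sum_\alpha\E\max_{r\le t}F_\alpha(Y_r)^2\\
&\le C^2\sum_\alpha\|F_\alpha\|_*^2=C^2\sum_{z,w}\nu(z)\nu(w)\langle G_z,G_w\rangle_*^2=C^2\kappa .\qedhere
\end{align*}
\end{proof}

To prove \eqref{eq:newlow}, take a random line in each of the two BRWs, with trajectories $X,Y$ and split counts $B,B'$. If $\cI\le t$, there are two particles alive at time $t$, one from each BRW, whose ancestral trajectories share a state. If their ancestries contain $k$ and $k'$ splits, the random lines pass through them with conditional probability $2^{-k-k'}$. Hence
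\[
\P(\cI\le t)\le\E\big[2^{B_t+B'_t}\mathbf 1_{J_t}\big]=e^{2t}\,\P(J_t)\le e^{28t}/\kappa .
\]
Taking $t=\frac1{56}\log\kappa$ gives
\[
\E\cI\ge t\,\P(\cI>t)\ge\tfrac1{56}\big(1-\kappa^{-1/2}\big)\log\kappa .
\]
Since $\kappa\ge1+\sigma_{\min}/4\ge(1+\sigma_{\min})^{1/4}$, this proves \eqref{eq:newlow} with $c_\delta=\frac1{224}\big(1-(1+\delta/4)^{-1/2}\big)$. The proof of Theorem~\ref{thm:new} is complete. \qed

\section{Deduction of Theorem \ref{thm:old}}

By \eqref{eq:hitformula} and Cauchy--Schwarz, $\E_yT_x\le h_x+\sqrt{h_xh_y}$. So $\max_xh_x\le\hit\le2\max_xh_x$. Parts (a) and (b), with $C_0=1$, now follow from \eqref{eq:headline} and \eqref{eq:newhit}.

For $\lambda\ge1$, the integral $\int_0^4se^{-\lambda s}\,ds=\lambda^{-2}\int_0^{4\lambda}se^{-s}\,ds$ lies between $\frac12\lambda^{-2}$ and $\lambda^{-2}$. Thus $\frac12\sigma_{x,2}\le\rho_x\le\sigma_{x,2}$, and so
\begin{equation}\label{eq:rho}
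\rho_{\min}\le\sigma_{\min},\qquad 1\le Q\le2\rho_{\max}.
\end{equation}
For $a\ge\frac12$ we have $\log(1+2a)\asymp\log(1+a)\asymp\log(1+\sqrt a)$. So part (c), with $C_1=1$, follows from \eqref{eq:newup} and from \eqref{eq:newlow} with $\delta=1$.

If $P$ is transitive, then $g_x$ does not depend on $x$, so $\sigma_{x,2}=Q\ge1$ for every $x$. Theorem~\ref{thm:mix} with $\ell=2$ gives $\mix^{(\infty)}\le\max\{2,\log(2Q)\}$. Theorem~\ref{thm:new} gives
\[
\E\cI\asymp\log(1+Q)\asymp\log(1+\sqrt Q)\asymp\max\{1,\tfrac12\log(4Q)\}.
\]
This proves (d). \qed

\begin{remark}
Hermon \cite[Section 1.2]{H} expected that $\E\cI\asymp\rel\log(1+\sqrt Q/\rel)$ whenever $\rho_{\min}\asymp\rho_{\max}$, and more generally whenever $Q\asymp\rho_{\max}$. The first statement follows from Theorem~\ref{thm:new} and \eqref{eq:rho}. The second is false. Take $P(x,y)=\pi(y)$, where $\pi$ gives mass $\frac12$ to one state $o$ and mass $\frac1{2k}$ to each of $k$ others. Then $\rel=1$ and $\sigma_{x,\ell}=1/\pi(x)-1$, so $Q=k\asymp\rho_{\max}$. But the two BRWs have intersected once both have visited $o$, so $\E\cI\le2h_o=2$.
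\end{remark}

\end{document}
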